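# A short proof that planar graphs of maximum degree at most 8 are 9-edge-choosable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonamy proved that every planar graph of maximum degree at most 8 is 9-edge-choosable. We give a short, elementary proof. The main new idea is that one local obstruction to recolouring forces another obstruction of the same form, so a single recolouring lemma can be applied repeatedly.

## 1. Introduction

Graphs are finite and simple. A graph is *$k$-edge-choosable* if, whenever each edge $e$ has a list $L(e)$ of $k$ colours, the edges can be properly coloured from their lists. Vizing [7] conjectured that every graph of maximum degree $\Delta$ is $(\Delta+1)$-edge-choosable. This is known for $\Delta\le4$ [6, 7].

For planar graphs, Borodin [3] proved the conjecture when $\Delta\ge9$, and Cohen and Havet [5] gave a short proof of that result. When $\Delta\ge12$, lists of size $\Delta$ suffice [4]. Bonamy [1] settled the case $\Delta=8$; an analogue for total colouring appears in [2]. The results of Bonamy and Borodin together read as follows.

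**Theorem.** *Let $k\ge 8$. Every planar graph of maximum degree at most $k$ is $(k+1)$-edge-choosable.*

The case $k=8$ is the main theorem of [1], and I know of no other proof of it. That paper occupies 29 journal pages. In the arXiv version, whose numbering we follow, the proof uses eleven reducible configurations, eleven discharging rules and six special kinds of neighbours of degree 5.

**What is new.** The contribution is a simpler proof of the full theorem. It relies on no outside result except Euler's formula, and on no computation. There are three simplifications.

* We isolate an obstruction, called a *lock*, and show that locks produce further locks (Section 3). All the analysis of vertices of degree 8 then fits into one short lemma.
* Vertices of large degree share their spare charge equally among certain neighbours of degree 5. This leaves three discharging rules and removes the six special kinds of neighbours.
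* The configurations with two neighbours of degree 4 around a vertex of degree 7 are all handled by colouring the same seven-edge graph.

**What is borrowed.** Lemma 1 is standard. From [1] we take the initial charges, the notion of a weak neighbour, and essentially the payments to vertices of degrees 3 and 4. Shifting colours along an auxiliary digraph, as in Lemma 4, is Bonamy's idea [1, Claims 3, 4 and 6]. Lemma 6 is part of her Claim 9, and its proof keeps her device of reserving a colour. Other configurations excluded below also overlap with hers. Everything we use is proved here.

## 2. Set-up and discharging

Suppose the theorem fails. Fix a plane graph $G$ of maximum degree at most $k$, with lists of size $k+1$, such that $G$ has no colouring but every proper subgraph has one. A *colouring* always means a proper edge colouring from these lists. The graph $G$ is connected.

Degrees $d(\cdot)$ and neighbourhoods $N(\cdot)$ always refer to $G$. An *$i$-vertex* or *$i$-neighbour* is one of degree $i$. A vertex is *small* if its degree is at most 5, and *big* otherwise.

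We use the fact that the edges of an even cycle can be coloured from lists of size 2. Indeed, if all the lists are equal, alternate the two colours. Otherwise give some edge a colour missing from the list of an adjacent edge $e$, and colour greedily around the cycle, ending at $e$.

**Lemma 1.**
(a) *Every edge $xy$ satisfies $d(x)+d(y)\ge k+3$.*
(b) *Two 3-vertices have at most one common neighbour.*

*Proof.* (a) Otherwise $xy$ is adjacent to at most $k$ edges, so a colouring of $G-xy$ extends to $G$.

(b) Otherwise the two vertices are opposite on a 4-cycle. Colour all edges outside this cycle. Each edge of the cycle is adjacent to at most $k-1$ coloured edges, so it has two available colours, and the colouring extends. ∎

Thus the minimum degree is at least 3, and no two small vertices are adjacent. The neighbours of a 3-vertex have degree $k$, and those of a 4-vertex have degree at least 7.

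A *flank* of an edge $uv$ is the third vertex of a triangular face containing $uv$. A small neighbour $v$ of $u$ is *weak* if $uv$ has two flanks. These flanks are big, and they precede and follow $v$ in the cyclic order around $u$. Hence $u$ has at most $d(u)/2$ weak neighbours.

Define the *demand* of a small vertex $v$ on a neighbour $u$ as follows.

* If $d(v)=3$, it is $\frac12$ for each flank of $uv$.
* If $d(v)\in\{4,5\}$, it is $\frac12$ when $v$ is a weak neighbour of $u$, and $0$ otherwise.

Let $\lambda(u)$ be the total demand on $u$. It is a multiple of $\frac12$. Call $u$ *overloaded* if $d(u)\ge7$ and $\lambda(u)>d(u)-6$.

**Lemma 2.** *If $u$ has $m$ big neighbours and $j$ weak 3-neighbours, then*
$$\lambda(u)\le \tfrac34 m\qquad\text{and}\qquad \lambda(u)\le\tfrac12\,(d(u)-m+j).$$

*Proof.* Split the demand of each small neighbour $v$ equally among the flanks of $uv$. A big neighbour of $u$ gets at most two shares. A share is $\frac12$ if it comes from a 3-vertex, and at most $\frac14$ otherwise. By Lemma 1(b), at most one of the two comes from a 3-vertex. This proves the first bound. The second holds because a weak 3-neighbour demands 1 and every other small neighbour demands at most $\frac12$. ∎

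Give each vertex $v$ the charge $d(v)-6$, and each face of length $\ell$ the charge $2\ell-6$. By Euler's formula the total is $-12$. Apply the following rules in order.

* **R1.** Each face of length at least 4 gives 1 to each small vertex on its boundary walk, counted with multiplicity.
* **R2.** Each vertex of degree 3 or 4 receives its demand from each neighbour.
* **R3.** Each vertex of degree at least 7 shares its remaining charge equally among its weak 5-neighbours, if it has any.

A face of length $\ell\ge4$ gives at most $\ell/2\le2\ell-6$. Triangular faces and 6-vertices keep charge 0. A 3-vertex receives 1 for each of its three face incidences, by R1 or R2. A 4-vertex with no, one, or at least two incidences with non-triangular faces receives $4\cdot\frac12$, $1+2\cdot\frac12$, or at least 2, respectively. A 5-vertex on a non-triangular face receives at least 1 by R1.

So all final charges are nonnegative, a contradiction, once we prove the following.

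> **(A)** Every vertex of degree at least 7 has nonnegative charge after R2.
>
> **(B)** Every 5-vertex incident only with triangular faces receives at least 1 by R3.

A vertex of degree at least 7 that is not overloaded satisfies (A) and gives at least $\frac12$ to each weak 5-neighbour.

**The case $k\ge9$.** Let $d=d(u)\ge8$. If $u$ has no 3-neighbour, then $\lambda(u)\le d/4\le d-6$. Otherwise $d\ge9$. In Lemma 2 we have $j\le m/2$ by Lemma 1(b). Adding the first bound to three times the second therefore gives $\lambda(u)\le 3d/8<d-6+\frac12$. In both cases $u$ is not overloaded.

A 7-vertex pays nothing by R2, so it gives at least $\frac13$ to each weak 5-neighbour. All neighbours of a 5-vertex have degree at least 7. Thus (A) and (B) hold.

**From now on $k=8$**, so every list has size 9.

## 3. Locks

Fix a vertex $v$. In this section all colourings are colourings of $G-v$.

Given a colouring $\varphi$ and an edge $sz$ of $G$ with $z\ne v$ (possibly $s=v$), put
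$$A(s,z)=A_\varphi(s,z)=L(sz)\setminus\{\text{colours used by $\varphi$ on the edges at $z$ other than $sz$}\}.$$
Then
$$|A(s,z)|\ge10-d(z)\ge2. \tag{1}$$
If $|A(s,z)|=10-d(z)$, then every other edge at $z$ has a colour belonging to $L(sz)$.

A path $ptq$ in $G$, with $p,q\neq v$, is a **lock** if in *every* colouring
$$A(t,p)=A(t,q),\qquad |A(t,p)|=10-d(p),\qquad |A(t,q)|=10-d(q).$$

For an edge $sz$ of $G-v$, say that $z$ is **frozen at** $s$ if any two colourings that differ only on edges at $s$ agree on $sz$.

The next lemma turns locks into frozen vertices. The one after it turns frozen vertices into degree conditions and new locks.

**Lemma 3.** *If $ptq$ is a lock, then $p$ is frozen at each of its neighbours $s\notin\{v,t,q\}$.*

*Proof.* Suppose $\varphi$ and $\psi$ differ only on edges at $s$, and $\gamma=\varphi(sp)\ne\psi(sp)$. Since $\gamma\in L(tp)$,
$$\gamma\in A_\psi(t,p)\setminus A_\varphi(t,p)=A_\psi(t,q)\setminus A_\varphi(t,q).$$
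So some edge at $q$ has colour $\gamma$ in $\varphi$ but not in $\psi$. That edge must be $sq$. Then $\varphi(sp)=\varphi(sq)$, a contradiction. ∎

**Lemma 4.** *Let $s\ne v$, and let $F$ be a nonempty set of vertices frozen at $s$. For every colouring $\varphi$ there is a set $R\subseteq N(s)\setminus(F\cup\{v\})$, with $|R|\ge2$, such that:*

(a) *each $z\in R$ satisfies $A(s,z)\subseteq\{\varphi(sr):r\in R\}$, and hence $d(z)\ge10-|R|$;*

(b) *$|R|\ge|A(s,y)|-1$ for some $y\in F$.*

*Proof.* Form a digraph on $N(s)\setminus\{v\}$ with an arc $z\to z'$ whenever $z\ne z'$ and $\varphi(sz')\in A(s,z)$. To *shift* along a directed path or cycle means to give $sz$ the old colour of $sz'$, for each of its arcs $z\to z'$. For $y\in F$, let $R_y$ be the set of vertices reachable from $y$ by a directed walk of positive length.

We have $y\notin R_y$, since shifting along a cycle through $y$ would recolour $sy$. Also, for $z\in R_y\cup\{y\}$, every colour in $A(s,z)$ is used at $s$. Otherwise we could shift along a path from $y$ to $z$ (of length 0 if $z=y$) and give $sz$ the unused colour, again recolouring $sy$.

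It follows that $R_y$ satisfies (a) and (b). By (b) and (1) it is nonempty, and then $|R_y|\ge2$ by (a) and (1).

Choose $y\in F$ with $|R_y|$ minimum. If some $y'\in F$ lay in $R_y$, we would have $R_{y'}\subseteq R_y\setminus\{y'\}$, contrary to this choice. So $R=R_y$ avoids $F$. ∎

Two consequences of (a) and (1) will be used repeatedly.

* If $|R|\le5$, then $R$ has no vertex of degree at most 4. If $|R|\le4$, then all vertices of $R$ are big.
* If $R$ is the same pair $\{p,q\}$ for every colouring, then $psq$ is a lock. Indeed, $d(p)=d(q)=8$ and $A(s,p)=A(s,q)=\{\varphi(sp),\varphi(sq)\}$.

## 4. Overloaded vertices

**Lemma 5.** *An overloaded 8-vertex $u$ has four weak neighbours, of degrees $3,5,5,5$.*

*Proof.* We have $\lambda(u)\ge\frac52$. In Lemma 2 this forces $m\ge4$, and then $j\ge1$. So $u$ has a weak 3-neighbour $v$. Let $x,y$ be the flanks of $uv$, and let $Z=N(u)\setminus\{v,x,y\}$. Thus $Z$ consists of five consecutive neighbours of $u$.

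We apply Section 3 to $G-v$. No colouring extends to $G$, so the sets $A(v,u)$, $A(v,x)$, $A(v,y)$ never have distinct representatives. Each has at least two elements, so they are always the same 2-element set. Hence any two edges at $v$ form a lock. By Lemma 3, *each of $u,x,y$ is frozen at all its neighbours other than $v$.*

Suppose some 3-vertex in $Z$ has positive demand on $u$, and let $v'$ be one with the largest demand. Write $N(v')=\{u,x',y'\}$. Lemma 4 at $v'$, with $F=\{u\}$, shows that $x'v'y'$ is a lock. So the flanks of $uv'$ are frozen at $u$. They lie in $Z$ by Lemma 1(b).

Apply Lemma 4 at $u$, with $F$ consisting of $x$, $y$ and these flanks. Then $|R|\le4$, so $Z$ contains at least two big vertices besides the flanks of $uv'$. If $uv'$ has two flanks, then $v'$ is the only small vertex in $Z$. If it has one flank, then $Z$ has at most two small vertices, each demanding at most $\frac12$. In both cases $\lambda(u)\le2$, a contradiction.

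Therefore $Z$ contains three weak neighbours $a,b,c$ of $u$, each of degree 4 or 5, and the cyclic order around $u$ is
$$v,\ x,\ a,\ p,\ b,\ q,\ c,\ y.$$
Suppose some $s\in\{a,b,c\}$ has degree 4. For any colouring, apply Lemma 4 at $u$ with $F=\{x,y\}$. Since $R\subseteq Z$, we have $s\notin R$. So $|R|\le4$, all vertices of $R$ are big, and $R=\{p,q\}$. Thus $puq$ is a lock.

Now $u$ and both flanks of $us$ are frozen at $s$. By Lemma 4, $s$ has at least two further neighbours, contradicting $d(s)=4$. ∎

A 7-vertex has no 3-neighbour, so it is overloaded exactly when it has three weak neighbours.

**Lemma 6.** *Suppose a 7-vertex $u$ has three weak neighbours, two of which have degree 4. Then the third, $t$, has degree 5, and both flanks of $ut$ have degree 8.*

*Proof.* The cyclic order around $u$ is $w_0,v_1,w_1,v_2,w_2,v_3,w_3$, where the $v_i$ are the weak neighbours. By symmetry we may assume that $d(v_1)=4$ and $\{v_2,v_3\}=\{s,t\}$, with $d(s)=4$. Put $w=w_2$, and let $p$ and $q$ be the other flanks of $us$ and $ut$, respectively. So $\{p,q\}=\{w_1,w_3\}$. Let $D$ be the following subgraph with seven edges.

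```
p --- u --- q
|     |     |
s --- w --- t
```

Suppose that $d(t)=4$, or $d(q)\le7$, or $d(w)\le7$. We colour $G$ in three steps.

*Step 1: reserve a colour.* By minimality, colour all edges except those of $D$ and those at $u$ or $v_1$. Exactly one edge at $s$ is coloured, say with $\beta$. If $L(uv_1)\ne L(us)$, choose $\alpha\in L(uv_1)\setminus L(us)$. Otherwise put $\alpha=\beta$.

Colour the three edges at $v_1$ other than $uv_1$, ending with $v_1w_0$ and then $v_1w_1$. In turn they are adjacent to at most $7+0$, $6+1$ and $5+2$ coloured edges, so we can avoid $\alpha$ on all three. Then colour $uw_0$, which is adjacent to at most 7 coloured edges.

*Step 2: colour $D$.* The vertices $u$ and $s$ each have one coloured edge. The vertices $p,q,w,t$ have $d(p)-2$, $d(q)-2$, $d(w)-3$ and $d(t)-3$, respectively. So the numbers of available colours are at least as follows.

| case | $up$ | $ps$ | $sw$ | $uw$ | $uq$ | $qt$ | $tw$ |
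|---|---|---|---|---|---|---|---|
| $d(t)=4$ | 2 | 2 | 3 | 3 | 2 | 2 | 3 |
| $d(q)\le7$ | 2 | 2 | 3 | 3 | 3 | 2 | 2 |
| $d(w)\le7$ | 2 | 2 | 4 | 4 | 2 | 1 | 3 |

In the last case, colour greedily in the order $qt,uq,up,ps,uw,tw,sw$.

In the first two cases, shrink the sets of available colours to exactly the stated sizes. One of $uq,tw$ has only two colours. Choose a colour $\gamma$ available for $uw$ but not for that edge. Then both $uq$ and $tw$ have two colours other than $\gamma$.

* If $\gamma$ is not available for $up$, give it to $uw$. Each edge of the remaining 6-cycle still has two colours, so this cycle can be coloured.
* If $\gamma$ is available for $up$ but not for $sw$, give it to $uw$. Then colour greedily in the order $up,ps,uq,qt,tw,sw$.
* If $\gamma$ is available for both $up$ and $sw$, give it to both. Colour the 4-cycle $uwtq$, whose edges still have two colours each. Then colour $ps$.

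*Step 3: finish at $u$.* Colour $ut$, which is adjacent to at most $4+4$ coloured edges. Only $uv_1$ and $us$ remain, and each is adjacent to 8 coloured edges. We can finish unless both have exactly one available colour, and it is the same colour $\delta$.

In that event, writing $C(z)$ for the set of colours now used at $z$, we have $C(s)\subseteq L(us)$ and
$$L(uv_1)\setminus C(v_1)=C(u)\cup\{\delta\}=L(us)\setminus C(s).$$
But under either choice in Step 1, $\alpha$ belongs to the left side and not to the right side. So $G$ can be coloured, a contradiction. ∎

By Lemmas 5 and 6, every overloaded vertex has exactly four big neighbours, and all its other neighbours are weak. Its *type* lists the degrees of those weak neighbours. The possibilities are:

| degree | type | charge after R2 | given to each 5-neighbour |
|---|---|---|---|
| 8 | 3555 | $1$ | $1/3$ |
| 7 | 555 | $1$ | $1/3$ |
| 7 | 455 | $1/2$ | $1/4$ |
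| 7 | 445 | $0$ | $0$ |

This proves (A).

## 5. Proof of (B)

Let $v$ be a 5-vertex incident only with triangular faces, and suppose it receives less than 1. Its neighbours, in cyclic order, form a 5-cycle $Q$ of big vertices, and $v$ is a weak neighbour of each of them.

**Step 1. No vertex of $Q$ has type 445.**

Suppose $u\in Q$ has this type. By Lemma 6, its two neighbours along $Q$ have degree 8. Around a vertex of type 3555, each big neighbour is adjacent either to a 3-vertex or to two 5-vertices. Neither holds for $u$. So these two 8-vertices are not overloaded, and each gives at least $\frac12$ to $v$, a contradiction.

Consequently each 7-vertex of $Q$ gives $v$ at least $\frac14$, and each 8-vertex gives at least $\frac13$. So $Q$ has at least two 6-vertices and at most two 8-vertices. We now apply Section 3 to $G-v$.

**Step 2. If $y,y'$ are distinct 6-vertices of $Q$, then $yvy'$ is a lock.**

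Take any colouring of $G-v$. By (1), the three edges at $v$ other than $vy,vy'$ have at least 2, 2 and 3 available colours, in a suitable order. Colour them greedily. The sets $A(v,y)$ and $A(v,y')$ have size at least 4. So we can also colour $vy$ and $vy'$, unless these are the same 4-element set. This proves Step 2.

For $u\in Q$, let $F(u)$ be the set of 6-vertices among its two neighbours along $Q$.

**Step 3. If $|F(u)|=2$, then $d(u)\ge7$ and $u$ is not overloaded. If $|F(u)|=1$, then $u$ does not have type 455.**

Suppose that $|F(u)|=2$, or that $|F(u)|=1$ and $u$ has type 455. Then $Q$ has two 6-vertices different from $u$. By Step 2 and Lemma 3, each $y\in F(u)$ is frozen at $u$. Moreover $|A(u,y)|\ge5$, because $vy$ is uncoloured. Lemma 4 gives a set
$$R\subseteq W:=N(u)\setminus(F(u)\cup\{v\}),\qquad |R|\ge4.$$
In particular, $|F(u)|=2$ implies $d(u)\ge7$.

If $u$ is overloaded, then under our assumptions either $|W|=4$, or $|W|=5$ and $W$ contains a vertex of degree at most 4. Such a vertex cannot belong to $R$. Hence $|R|=4$ and all vertices of $R$ are big. Together with $F(u)$, this gives $u$ at least five big neighbours. But an overloaded vertex has only four. This proves Step 3.

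**Step 4. The contradiction.**

By Step 3, no three consecutive vertices of $Q$ have degree 6. So if $Q$ has more than two 6-vertices, then it has exactly three, and each of its other two vertices lies between two 6-vertices. By Step 3, each of those two gives $v$ at least $\frac12$, a contradiction.

Thus $Q$ has exactly two 6-vertices $y,y'$. Its other three vertices give $v$ at least $\frac14$ each, and less than 1 in total. Hence all three are overloaded, and one of them, $u$, has type 455. By Step 3, $F(u)=\emptyset$. So we may write the cyclic order of $Q$ as $y,z,u,z',y'$.

Let $a$ be the 4-neighbour of $u$, and let $b$ be its 5-neighbour other than $v$. Each of $z,z'$ that has degree 8 has exactly one 3-neighbour. Let $M$ be the set of edges from $z$ or $z'$ to a 3-vertex.

By minimality, colour $G-v$ except for the edges of $Q$, the edges of $M$, and $ua,ub$. The numbers of coloured edges at $y,z,u,z',y'$ are then $3,4,2,4,3$. Colour the remaining edges of $G-v$ greedily in the following order.

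| edge | $y'z'$ | $yz$ | $yy'$ | $uz$ | $uz'$ | $ub$ | $ua$ | each edge of $M$ |
|---|---|---|---|---|---|---|---|---|
| adjacent coloured edges, at most | 7 | 7 | 8 | 7 | 8 | 8 | 8 | 8 |

After $y'z'$ is coloured there are at least two choices for $yz$, and each extends to a colouring of $G-v$.

In each such colouring $A(v,y)=A(v,y')$, by Step 2. Moreover, all colours at $y$ lie in $L(vy)$, and all colours at $y'$ lie in $L(vy')$. Adding the colour of $yy'$ to both sides gives
$$L(vy)\setminus\{\text{colours at $y$ other than that of $yy'$}\}=L(vy')\setminus\{\text{colours at $y'$ other than that of $yy'$}\}.$$
The right side does not depend on the choice for $yz$, but the left side does. This contradiction proves (B), and with it the theorem. ∎
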